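# Non-universal susceptibility exponent at the superfluid–insulator transition of one-dimensional disordered bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two renormalization-group theories predict non-universal criticality for strongly disordered one-dimensional bosons, with different exponents. We study the question in the quantum rotor chain without approximation. Suppose that the weakest of $L$ Josephson couplings scales as $L^{\zeta-1}$. We prove that a superfluid phase exists for every $0<\zeta<1$ and contains its critical point. There the anomalous dimension in $\chi\sim L^{2-\eta}$ obeys $0<\eta\le\zeta$, so it is not universal. For dilute weak links we also prove $\eta\ge c\zeta$. The bounds exclude the square-root law of the strong-disorder renormalization group and agree with the linear law of the scratched-XY theory.

---

Whether strong disorder changes the superfluid–insulator transition in one dimension has been disputed for twenty years. At weak disorder the transition is of Kosterlitz–Thouless (KT) type, with a universal critical Luttinger parameter $K$ [1]. The strong-disorder renormalization group (SDRG) of Altman et al. predicts a non-universal $K$ [2]. Iyer, Pekker, and Refael extended it to the susceptibility [3]. For couplings with density proportional to $J^{y_i}$ and small $y_i$, they found $\chi\sim L^{2-\eta_{\rm sd}}$ with

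$$\eta_{\rm sd}\approx\frac1{2\pi}\sqrt{2(e^{y_i}-1)},\tag{1}$$

using an approximation that they note is uncontrolled. Pollet, Prokof'ev, and Svistunov [4] later argued that Kane–Fisher renormalization [5] of rare weak links gives $K=1/\zeta$, and hence $\eta=\zeta/2$, where $\zeta=y_i/(1+y_i)$. This "scratched-XY" theory assumes Luttinger-liquid hydrodynamics. Simulations have been read as supporting it [6] and as supporting the SDRG [7]. Rigorous work covers the clean XY model [8], including a recent preprint on its critical exponent $1/4$ [9], planar point disorder [10], and localization in rotor arrays [11]. To our knowledge, it has not even been proved that superfluidity survives power-law weak links.

Here we prove that it does, and we bound the exponent at the transition. We study the open chain

$$H=\sum_j U_j n_j^2-\sum_j J_j\cos(\phi_{j+1}-\phi_j)\tag{2}$$

with independent couplings. Fix $g>1$ and $0<p\le1$. Let $\Pr(J_j\le x)=px^g$ for $x<1$, and let $J_j=1$ with the remaining probability. The masses are $m_j\equiv1/(2U_j)=\frac12+\kappa w_j$. The $w_j>0$ are identically distributed, with mean 1 and a finite exponential moment, and $\kappa\ge0$ tunes the transition. The ensemble of Ref. [3] has $p=1$, $g=1+y_i$, and exponential $w_j$. Define

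$$\zeta=1-1/g,\qquad \bar m=\mathbb E\,m_j,\qquad \bar R=\mathbb E\,J_j^{-1},\qquad K_0=\pi\sqrt{\bar m/\bar R}.$$

Let $\chi_L$ be the ground-state susceptibility per site of $L$ rotors to a uniform field coupled to $\cos\phi_j$.

**Theorem.** *There is a finite $\kappa_c\ge0$ with the following properties.*

*(a) If $\kappa<\kappa_c$, then almost surely $\chi_L\le(\ln L)^C$ for large $L$.*

*(b) If $\kappa\ge\kappa_c$, then $K_0\ge1/\zeta$, and almost surely*

$$L^{2-\zeta-o(1)}\le\chi_L\le L^{2-1/(2K_0)+o(1)}.\tag{3}$$

*(c) If $w_j\ge\frac12$ and $p$ is below a threshold $p_0(\zeta)>0$, then $K_0\le C/\zeta$ at $\kappa_c$, with $C$ an absolute constant.*

By (b), $\kappa_c>0$ whenever $\zeta<\sqrt2/\pi$, so both phases occur. Every limit point $\eta_c$ of $2-\ln\chi_L/\ln L$ at $\kappa_c$ satisfies

$$0<\eta_c\le\zeta,\qquad\text{and in case (c)}\qquad c\,\zeta\le\eta_c\le\zeta.\tag{4}$$

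We first collect some properties of the model and describe the argument qualitatively. We then prove a criterion for insulation, a spin-wave bound, and the existence of the superfluid. We close by comparing the result with the two theories.

For the chain restricted to an interval $S$, define

$$G_S(x,y;t)=\langle0|e^{-i\phi_x}e^{-|t|(H-E_0)}e^{i\phi_y}|0\rangle,\qquad X_S(x,y)=\int_{\mathbb R}G_S(x,y;t)\,dt .$$

The matrix $X_S$ is positive semidefinite. Writing $X_L$ for $S=[1,L]$, we have $\chi_L=\frac1{2L}\sum_{x,y}X_L(x,y)$. With $M_S=\sum_{j\in S}m_j$,

$$G_S\le e^{-|t|/2M_S},\qquad G_S(x,y;0)^2\le X_S(x,y)\le4M_S .\tag{5}$$

Indeed, at total charge one, $\sum U_jn_j^2=\sum U_j(n_j-m_j/M_S)^2+1/(2M_S)$, so the diamagnetic inequality gives the upper bounds. The lower bound follows from $G_S\ge0$ and the sum rule $|\partial_tG_S|\le\sqrt{U_xU_y}\le1$.

By Trotter's formula, $G_S$ is a limit of correlations $\langle zz'\rangle=\langle\cos(\theta_z-\theta_{z'})\rangle$ of classical XY ferromagnets with bond strengths $\beta_e$. We use four known inequalities, valid on every finite graph.

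* *Ginibre* [12]. For integers $k_z$, the averages $\langle\cos\sum k_z\theta_z\rangle$ are nonnegative and increase with each $\beta_e$. Thus correlations decrease when we lower $J_j$ or $m_j$, delete bonds, or split vertices.
* *Simon–Lieb–Rivasseau* [13]. If a vertex set $B$ separates $z$ from $z'$, then $\langle zz'\rangle\le\sum_{v\in B}\langle zv\rangle_{\rm in}\langle vz'\rangle$. Here "in" keeps only $B$ and the side containing $z$.
* *McBryan–Spencer* [14]. For any real $a$, $\ln\langle zz'\rangle\le a_{z'}-a_z+\sum_e\beta_e(\cosh\nabla_ea-1)$.
* *Messager–Miracle-Solé–Pfister* [15]. If arbitrary phase shifts are inserted in the bonds, $|\langle e^{i(\theta_z-\theta_{z'})}\rangle|$ is at most the unshifted $\langle zz'\rangle$.

For $x\in S=[a,b]\subset S'$, the second inequality gives

$$X_{S'}(x,y)\le X_S(x,y)1_{y\in S}+\tfrac12J_{a-1}X_S(x,a)X_{S'}(a-1,y)+\tfrac12J_bX_S(x,b)X_{S'}(b+1,y).\tag{6}$$

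To see this, give each bond leaving $S$ its own vertex of $B$, tied rigidly to the outer end. A pendant bond of strength $\beta$ contributes a factor $I_1(\beta)/I_0(\beta)\le\beta/2$. The first term is obtained by attaching an infinitesimal pendant bond to $y$.

The upper bound on $\eta$ has a simple origin. Links with $J\le\delta$ are spaced by about $\delta^{-g}$. If the stretches between them respond more weakly than $1/\delta$, runs of such stretches form impassable barriers. This is the mechanism of SDRG site decimation, and it forces $X_L\gtrsim L^{1/g}$ in any chain that does not insulate.

It is harder to show that such chains exist. We convert that question into the estimation of a phase from noisy data, as Garban and Spencer did in three dimensions [16], building on Ref. [17]. Our estimator must remove vortices and cross weak links at every scale. The grouping of rare defects by scale follows ideas in Ref. [18].

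We begin the details with the insulator. Fix $0<\delta<1$ and call links with $J\le\delta$ *weak*. They cut the infinite chain into independent, identically distributed segments. For a given weak link, let $S^*$ be its two adjacent segments, joined by a coupling of exactly $\delta$. Put $\varphi=\delta\max X_{S^*}(v,v')$, where $v$ is an end of the link and $v'$ is an end of $S^*$. Our criterion is

$$\Pr(\varphi\ge1/5)<1/4\quad\text{for some }\delta.\tag{7}$$

**Lemma 1.** *If (7) holds, then almost surely, for large $L$,*

$$X_L(x,y)\le(\ln L)^C\exp[-|x-y|/(\ln L)^C].\tag{8}$$

*If (7) fails, then almost surely $\chi_L\ge L^{2-\zeta-o(1)}$. Moreover, for some $c>0$ and all large $L$, $\Pr[X_L(1,1)\ge cL^{1-\zeta}]\ge1/20$.*

*Proof.* Assume (7), and raise all weak links to $\delta$. Let $P_n$ be the probability that $n$ consecutive weak links have $\varphi<1/5$. Non-adjacent weak links involve different segments, so $P_n\ge P_{n-1}-P_{n-2}/4$. By induction, $P_n\ge P_{n-1}/2$.

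Call $2n$ consecutive segments a *barrier* if all $2n-1$ weak links between them have $\varphi<1/5$. This has probability at least $4^{-n}$. Take $n=\lceil40\ln\ln L\rceil$ and $l=4^n\ln^5L$. By Borel–Cantelli, for large $L$ all masses and segment lengths in $[-L,2L]$ are at most $\ln^2L$, and every subinterval of length $l$ contains a barrier.

Let $u(x)=X_L(x,y)$, with $u=0$ outside $[1,L]$. Applying (6) $n$ times bounds $u$ at the central link of a barrier by $5^{-n}$ times its maximum on or next to the barrier, plus source terms. Apply (6) once more, with $S$ extending from $x$ to the central links of barriers on either side. By (5), this costs a factor $4M_S\le8l\ln^2L\le5^n/2$. Hence

$$u(x)\le(\ln L)^C1_{|x-y|\le l}+\tfrac12\max_{|x'-x|\le l+1}u(x'),$$

and iteration gives (8).

Now suppose that (7) fails, and choose $p\delta^g=20/L$. A segment has more than $L/4$ sites with probability below $0.01$. So, for one of the four pairs $(v,v')$, there is probability at least $1/20$ that neither segment is this long and $X_{S^*}(v,v')\ge1/(5\delta)$. Let $\Pi_r$ be the largest conditional probability of this event, given segment lengths with $v'-v=r$. Each value of $r$ has probability at most $20/L$, so $\sum_r\Pi_r\ge L/400$.

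A fixed interval of length $L/2$ has no weak link with probability at least $c$. On that event its couplings stochastically dominate those of $S^*$. Therefore $\Pr[X_L(x,x+r)\ge1/(5\delta)]\ge c\,\Pi_r$ for $x$ in the middle fifth of the chain. The number of pairs with $X_L(x,y)\ge1/(5\delta)$ is at most $L^2$ and has mean at least $cL^2$. It follows that $\sum_{x,y}X_L\ge cL^{3-\zeta}$ with probability bounded below.

Apply this to $\ln^2L$ disjoint equal blocks of the chain. By Borel–Cantelli at least one block succeeds for all large $L$, and Ginibre's inequality gives $\chi_L\ge cL^{2-\zeta}/\ln^6L$.

Finally, suppose $\delta X_S(a,a)\le1/6$ at both ends $a$ of both segments $S$. Then (6) gives $\varphi\le1/6+\varphi/12$, so $\varphi<1/5$. Each end therefore violates this bound with probability at least $1/16$. Taking the segment that starts at site 1 proves the last claim. ∎

For fixed $J_j$ and $w_j$, the finite-chain quantity $\varphi$ is continuous and nondecreasing in $\kappa$. By Fatou's lemma, (7) holds exactly on an interval $[0,\kappa_c)$. This defines $\kappa_c$ and places it on the non-insulating side.

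**Lemma 2.** *Almost surely, $\max_{x,y}X_L(x,y)\le L^{(1-1/(2K_0))_++o(1)}$ and $X_L(1,1)\le L^{(1-1/K_0)_++o(1)}$.*

*Proof.* By positivity it suffices to take $y=x$. We may raise all $J_j$ to a small positive floor and remove the floor at the end. Introduce a coordinate with $s_x=0$ and $s_{j+1}-s_j=J_j^{-1}\sqrt{\bar m/\bar R}$. Fix a small $\varepsilon>0$, let $2L^\varepsilon\le t\le L\ln^2L$, and put

$$F(\varrho)=\ln_+\frac{t}{2\max(\varrho,L^\varepsilon)} .$$

Use the McBryan–Spencer bound with $a=A[F(\varrho_0)-F(\varrho_t)]$. Here $\varrho_0$ and $\varrho_t$ are the distances to $(0,0)$ and $(0,t)$ in the plane of $s$ and time.

The gradients are $O(L^{-\varepsilon})$. The law of large numbers holds uniformly over windows of $L^{\varepsilon/2}$ sites, by the exponential moments. Hence the bond sum is at most

$$(1+o(1))\frac{K_0}{2\pi}\int|\nabla a|^2+O(1)=2K_0A^2F(0)+o(\ln L),$$

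against a gain of $2AF(0)$. With $A=1/(2K_0)$ we get $G\le(t/L^\varepsilon)^{-1/(2K_0)}L^{o(1)}$. For $x=1$ only a half-plane contributes, and $A=1/K_0$ doubles the exponent. Integrate over $t$, using (5) at later times, and let $\varepsilon\to0$. ∎

We now turn to the proof that $\kappa_c<\infty$. From here on, $C$ and $c$ are absolute constants.

The first step is to discretize time. Choose a small $\sigma$ and some $J_0\le1$. Set $T=1/(\sigma^2J_0)$ and $m_0=T/\sigma^2$. Call $x$ a *defect* if $J_x<J_0$ or $m_x<m_0$. Lower all larger couplings to $J_0$ and all larger masses to $m_0$.

During each time step $T$, split each world line into three strands of mass $m_x/3$. One strand joins consecutive lattice times. The other two are attached only at the start of the step, and they carry the left and right Josephson couplings. This lowers correlations and leaves a model on $\mathbb Z^2$. Each edge is a ferromagnetic network with two terminals. It has an even weight $W_e(\theta)$, which we normalize to have mean 1 on the circle.

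Away from defects, an angle drawn from $W_e$ has fourth moment at most $C\sigma^4$. For vertical edges it is a wrapped Gaussian of variance $3\sigma^2$. For horizontal edges, $W_e(\theta)$ is proportional to

$$\mathbb E\exp\Big(-J_0\int_0^T[1-\cos(\theta+B_t)]\,dt\Big),$$

with $B$ a Brownian motion and $\mathbb EB_T^2=6\sigma^2$. This is at least $c$ for $|\theta|\le\sigma$, by Jensen's inequality. It is at most $Ce^{-c\theta^2/\sigma^2}$ for $|\theta|\le\pi$, as one sees by separating the event $\sup|B_t|\le|\theta|/2$.

For an arbitrary horizontal edge, lower $J_x$ to at most $1/T$. The partition function is then at most $e$. Keeping only the first-order term in the numerator gives the Fourier coefficient bound

$$\widehat W_e(1)\ge c\,(J_x/J_0)\,e^{-3T/2m_x-3T/2m_{x+1}}.\tag{9}$$

For $I=[a,a']$, write $|I|=a'-a$. Its *rectangle* is $I\times[-5|I|,5|I|]$, without the vertical edges of the two end columns. Let $\mathcal G(I;u)$ be the correlation of $(a,0)$ and $(a',u)$ in this rectangle, and let $\mathcal G(I)=\mathcal G(I;0)$. Splitting vertices shows that $\mathcal G$ is supermultiplicative for adjacent intervals.

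To bound $\mathcal G$ from below, draw independent uniform angles $\theta_z$ and independent noises $\xi_e$ from the $W_e$. Reveal $\theta_{z'}-\theta_z+\xi_e$ modulo $2\pi$ on each edge $e=(z,z')$. Call functions of these data *observable*. By Bayes' rule, the conditional law of $\theta$ is our ferromagnet with phase shifts inserted. The Messager–Miracle-Solé–Pfister inequality then gives, for any two vertices,

$$\theta_{z'}-\theta_z+\psi\ \text{ observable mod }2\pi\quad\Longrightarrow\quad\langle zz'\rangle\ge|\mathbb Ee^{i\psi}|.\tag{10}$$

Through the proof of Lemma 5, the couplings are fixed and $\mathbb E$ averages over this auxiliary randomness.

Write $d$ for the lattice gradient or curl and $(h,\xi)=\sum_eh_e\xi_e$. Define $\partial$ by $(\partial f,\xi)=(f,d\xi)$. A *frame* on a region of a square lattice consists of angles $\theta_v$, centered real edge variables $\xi_e$, and integer plaquette charges $q_F$, such that

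$$d\theta+\xi\ \ (\text{mod }2\pi)\qquad\text{and}\qquad P=d\xi+2\pi q$$

are observable. Plaquettes with $q_F\ne0$ are *vortices*. Centering $\xi$ costs nothing, because constants are observable.

The frame has *range* $\rho\ge1$ if each $\xi_e$ and $q_F$ is a function of the underlying independent noises within $\rho$ lattice spacings, in the sup metric. Let $\|\cdot\|$ be the $L^4$ norm, and let $[\xi]=\sup\|(h,\xi)\|$ over $\sum h_e^2=1$. Dividing the edges into $C\rho^2$ classes of independent variables gives

$$[\xi]\le C\rho\max_e\|\xi_e\|.\tag{11}$$

Our first operation on frames removes vortices. Like the later ones, it is local and translation covariant, and we perform it wherever its inputs are defined.

**Lemma 3.** *There are absolute constants $\rho_*\ge100$ and $s_*>0$ with the following property. Let a frame have range $\rho\ge\rho_*$, $[\xi]\le s\le s_*$, and $\|q_F\|\le s\rho^{-16}$. For any set $\Gamma$ of plaquettes, there is a frame $(\theta,\xi',q')$ of range $r=\rho^{3/2}$ with*

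$$[\xi'-\xi]\le s\rho^{-2},\qquad\|q'_F\|\le sr^{-16}\ \text{on }\Gamma,\qquad|q'_F|\le|q_F|\ \text{off }\Gamma .$$

*Moreover, $\xi'=\xi$ farther than $r$ from $\Gamma$.*

*Proof.* Put $R=r/100$. Let $N\ge c\ln r$ be the largest integer with $2\cdot10^N\rho\le R$. For $1\le l\le N$, let $f_l$ equal 1 up to distance $10^l\rho$ from $F$ and fall linearly to 0 at twice that distance. The $l$th *vote* at $F$ is the integer nearest to

$$(f_l,P)/2\pi=(f_l,q)+\nu_l,\qquad\nu_l=(\partial f_l,\xi)/2\pi .$$

Let $Q_F$ be the value of a strict majority of the votes, or 0 if there is none. Set $\hat q_F=Q_F$ if $F\in\Gamma$ and no lexicographically earlier $F'\in\Gamma$ within $3R$ has $Q_{F'}\ne0$. Otherwise set $\hat q_F=0$. Then $\hat q$ is observable.

Split the support of $q-\hat q$ into components by joining plaquettes at distance at most $2R$. *Erase* each neutral component of diameter at most $2R$ that meets $\Gamma$, by joining its opposite unit charges with shortest dual paths. This defines integer edge variables $\mathsf n$, with $d\mathsf n=q-\hat q$ on the erased components and zero elsewhere. Put

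$$\xi'=\xi+2\pi(\mathsf n-\mathbb E\mathsf n),\qquad q'=q-\hat q-d\mathsf n .$$

This is a frame of range $r$. Only the two norm bounds remain to be checked.

Let $\nu_F$ be the $\lceil N/4\rceil$th largest $|\nu_l|$. Call $F$ *noisy* if $\nu_F\ge1/2$. Call $F$ *calm* if within distance $20R$ there is no noisy plaquette and no two vortices are more than $5\rho$ apart. We claim that $q'_F=0$ at every calm $F\in\Gamma$.

Suppose that such an $F$ has $q_F\neq\hat q_F$. Then the nearby vortices form a single cluster, of some total charge $Q$, within $R$ of $F$. For any $F'$ within $19R$ of $F$, the cluster meets at most one voting annulus, and fewer than $N/4$ votes have $|\nu_l|\ge1/2$. Hence $Q_{F'}\in\{0,Q\}$. It equals $Q$ on the cluster and 0 farther than $R$ from it. If $Q=0$, the cluster itself is erased. If $Q\ne0$, then $Q_F=Q$, so exactly one plaquette within $R$ of the cluster receives $\hat q=Q$. The resulting neutral component is erased. This proves the claim.

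The $\nu_l$ are independent, with $\|\nu_l\|\le Cs$. So $\Pr(\nu_F\ge u)\le2^N(Cs/u)^N$ for $u\ge1/2$. Any $q_{F'}$ shares noises with at most one $\nu_l$. For small $s_*$ it follows that

$$\|\nu_F1_{F\text{ noisy}}\|\le sr^{-32},\qquad\|q_{F'}1_{F\text{ noisy}}\|\le sr^{-32}.$$

If two vortices are more than $5\rho$ apart, one of them lies more than $2\rho$ from any given $F'$, and its charge is independent of $q_{F'}$. The norm of $q_{F'}$ restricted to this event is therefore at most $Cr^2(s\rho^{-16})^2$. In all cases,

$$|q_F-\hat q_F|\le2\sum_{|F'-F|\le R}|q_{F'}|+2\nu_F1_{F\text{ noisy}} .$$

Thus on $\Gamma$ we have $\|q'_F\|\le Cr^4(s^2\rho^{-32}+sr^{-32})\le sr^{-16}$. Likewise $\|\mathsf n_e\|\le Cr^4s\rho^{-16}$, and (11) gives $[\xi'-\xi]\le s\rho^{-2}$. ∎

Our second operation is averaging. For a square $V$ with lower-left corner $v$, let $a_V$ be the average over $z\in V$ of the horizontal-then-vertical path from $v$ to $z$. Put $\theta_V=\theta_v-(a_V,\xi)$.

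For two squares, let $h$ be an average of such paths from a uniform point of $V$ to a uniform point of $V'$. Let $h_0$ be the path from $v$ to $v'$. Then $a_V+h-a_{V'}-h_0=\partial f$, where $|f|\le C$ is an average of winding numbers, supported in the bounding box. Therefore

$$(h_0,d\theta+\xi)+(f,P)=\theta_{V'}-\theta_V+\gamma,\qquad\gamma=(h,\xi)+2\pi(f,q),\tag{12}$$

is observable modulo $2\pi$.

Tile the lattice by squares of side $n\ge\rho$, and use straight paths of length $n$ between neighbors. Take the $\theta_V$ as new angles and the centered $\gamma$ as new edge variables $\xi'$. Take the total charge in each plaquette of the lattice of corners as $q'$. Summing $\gamma$ around such a plaquette shows that $d\xi'+2\pi q'$ is an affine function of $P$. So we obtain a frame of range 4, and

$$\|q'\|\le n^2\max\|q\|,\qquad[\xi']\le[\xi]+Cn^2\max\|q\|.\tag{13}$$

The coefficient of $[\xi]$ is exactly 1, by Cauchy–Schwarz: the flows $h^E\ge0$ of the new edges $E$ obey $\sum_Eh^E_e=1/n$ and $\sum_eh^E_e=n$. By the same argument, a part of $\xi$ supported on $O(\sqrt n)$ out of every $n$ columns is reduced by a factor $Cn^{-1/4}$.

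Next we control the error that accumulates between a single site and a large square.

**Lemma 4.** *Let $b\ge100$ be a large absolute integer, and let $\sigma_2$ be small. Let $\psi^{j+1}_t=\psi^j_t+\gamma^j_{\lfloor t/b^j\rfloor}$, where all $\psi^0_t$ and $\gamma^j_\tau$ are centered with norm at most $\sigma_2$. Let $Z^j_\tau$ be the average of $e^{i\psi^j_t}$ over the window $\lfloor t/b^j\rfloor=\tau$. Suppose that for each $j$ the $Z^j_\tau$ are identically distributed, and independent within each residue class of $\tau$ modulo 25. Then*

$$\|Z^j/\mathbb EZ^j-1\|_{L^2}\le4\sigma_2,\qquad|\mathbb E\,Z^je^{i\gamma}|\ge e^{-6\sigma_2^2(j+2)}$$

*for every centered $\gamma$ with $\|\gamma\|\le\sigma_2$.*

*Proof.* Let $Y=Z^j/\mathbb EZ^j$. We show inductively that $\|Y-1\|_{L^2}\le4\sigma_2$ and $\|Y\|\le2$. Both hold at $j=0$. They imply

$$|\mathbb E\,Ye^{i\gamma}-1|\le|\mathbb Ee^{i\gamma}-1|+\|Y-1\|_{L^2}\|\gamma\|\le5\sigma_2^2 .$$

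Hence $Y'=Z^{j+1}/\mathbb EZ^j=b^{-1}\sum_\tau Y_\tau e^{i\gamma^j_\tau}$ has mean within $5\sigma_2^2$ of 1. For large $b$,

$$\|Y'-1\|_{L^2}\le Cb^{-1/2}\sigma_2+\|Y\|\sigma_2\le3\sigma_2,\qquad\|Y'\|\le\mathbb E|Y|+Cb^{-1/2}\|Y\|\le\tfrac32 .$$

Dividing by $\mathbb EY'$ closes the induction. Each step multiplies the modulus of the mean by at least $1-5\sigma_2^2$. ∎

We can now include the defects. Put $\epsilon=\zeta/1000$ and $\alpha=20\epsilon$. Define scales $\ell_0=1$ and $\ell_{k+1}=n_k\ell_k$. Here $n_k$ is the least power of $b$ not below $\max(b^{M+k},\ell_k^\alpha)$, and $M$ is a large absolute integer. Then $n_{k+1}\le n_k^{1.2}$, and $\ell_k^\alpha\le n_k\le\ell_k^{2\alpha}$ for large $k$. Let $k_0$ be large, depending only on $\zeta$.

A *bridge of level* $k\ge k_0$ is an interval $I$ with $|I|\le\ell_{k-1}$ and $\mathcal G(I)\ge\ell_k^{-3\epsilon}$. An interval $S$ with $|S|\ge100$ is *resolved* if it contains a family of bridges such that:

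* every defect in $S$ lies in the interior of one of them;
* each bridge of level $k$ is at least $\ell_{k+2}$ from the ends of $S$ and from the other bridges of level $\ge k$.

**Lemma 5.** *Let $\sigma=c\sqrt\zeta$ with $c$ small. If $S$ is resolved and $|u|\le|S|$, then $\mathcal G(S;u)\ge|S|^{-\epsilon}$.*

*Proof.* Work in $S\times[-4|S|,4|S|]$. For each bridge $I$, mark times independently with probability $1/(11|I|)$. Keep the marks that have no other mark within $11|I|$. At each kept time $t$, retain a copy of the rectangle of $I$, attached only at its two terminals. Delete the rest of the bridge. Each copy is a single edge, a *contact*, whose noise $\vartheta_t$ has $\mathbb Ee^{i\vartheta_t}=\mathcal G(I)$. At other times insert an edge of zero coupling, with uniform noise. The marks are observable, and (10) survives averaging over them.

We construct frames $\mathcal F_k$ of mesh $\ell_k$ and range 4. They are defined farther than $5\ell_k$ from the boundary and from bridges of level $\ge k$, and they obey

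$$[\xi]\le2\sigma_1,\qquad\|q\|\le\sigma_1n_k^{-8},\qquad\text{where }\sigma_1=Cn_0^8\sigma.\tag{14}$$

For $\mathcal F_0$, use the original noises and choose $q$ so that $P\in(-\pi,\pi]$. Then $|q|\le|d\xi|/\pi$, so (14) holds, with $[\xi]\le\sigma_1$.

Put $s_k=2\sigma_1$ for $k<k_0$ and $s_k=s_*$ for $k\ge k_0$. By choosing first $M$ and then $k_0$ large, we ensure that $n_0\ge\rho_*^2$ and

$$C\sum_ks_kn_k^{-1/4}\le\sigma_1.\tag{15}$$

Suppose first that there are no bridges of level $k$. Apply Lemma 3 to $\mathcal F_k$ with $\rho=\sqrt{n_k}$, $s=s_k$, and $\Gamma$ all plaquettes. Then average with $n=n_k$. By (13), $[\xi]$ grows by at most $Cs_k/n_k$, and the new charges obey $\|q\|\le s_kn_k^{-10}\le\sigma_1n_{k+1}^{-8}$. We call this the *bulk step*.

A bridge of level $k$ must be crossed before the bulk step. Start from one of its end columns at time $t$. Move away from the bridge through grid squares $V^j$ of side $b^j\le\ell_k$. Choose $V^j$ at distance between $10b^j$ and $11b^j$, with time index $\lfloor t/b^j\rfloor$. Define $\theta_{V^j}$ in the frame $\mathcal F_l$ with $\ell_l\le b^j<\ell_{l+1}$. We reach $V^0$ along ten edges, and we pass from $V^j$ to $V^{j+1}$ by (12), with independent uniform endpoints.

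Each of these flows has $\sum h_e^2\le C$. The spacing of the bridges ensures that the frames are defined along the way, and that only bulk steps have acted there. When $b^{j+1}=\ell_{l+1}$, the change of frame adds an error $(a_{V^{j+1}},\xi'-\xi)$, of norm at most $\sqrt{2n_l}\,s_l/n_l\le\sigma_1$. So each centered step has norm at most $\sigma_2=C\sigma_1$. We choose $\sigma=c\sqrt\zeta$ so that $6\sigma_2^2\le\epsilon$.

Do this on both sides, and let $\psi^j_t$ be the difference of the two accumulated errors. It depends only on noises within time $10b^j$ of $t$, and the construction is covariant under time shifts by $b^j$. Hence Lemma 4 applies. Let $V^\pm$ be the two final squares for one time window. They are sites of $\mathcal F_k$. The quantity

$$e^{i(\theta_{V^+}-\theta_{V^-})}\tilde Z,\qquad\tilde Z=\sum_{\text{contacts }t\text{ in the window}}e^{i(\vartheta_t+\psi_t)},$$

is observable.

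Contacts have a density $\omega$ of order $1/|I|$, and they are independent beyond a time $22|I|$. Given the $\psi_t$, the sum $\tilde Z$ therefore has mean $\omega\ell_k\mathcal G(I)Z$ and variance at most $C\omega\ell_k$. Lemma 4 gives $|\mathbb EZ|\ge\ell_k^{-\epsilon}$. Since $n_{k-1}\ge\ell_k^{10\epsilon}$,

$$\|\tilde Z/\mathbb E\tilde Z-1\|_{L^2}\le4\sigma_2+C(\ell_k^{8\epsilon}/n_{k-1})^{1/2}\le5\sigma_2 .$$

Thus $\theta_{V^+}-\theta_{V^-}$ is observed with error $\arg(\tilde Z/\mathbb E\tilde Z)$, whose $L^4$ norm is at most $C\sqrt{\sigma_2}$. If $\tilde Z=0$, use the first edge of the window instead.

Fill the columns between $V^-$ and $V^+$ with copies of the column of $V^-$, with zero horizontal noise and zero charge. On the last horizontal edges, put the centered error just found. In that last column $\Gamma$ of plaquettes, choose $q$ so that $P\in(-\pi,\pi]$. The result is a frame of range at most 100, with $[\xi]$ and $\|q\|$ at most $C\sqrt{\sigma_2}$.

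Apply Lemma 3 repeatedly with these columns $\Gamma$ and $s=s_*$. Start from a range in $[\rho_*,\rho_*^{3/2})$, chosen so that the last range is $\sqrt{n_k}$. The hypotheses hold at the start because $\sigma$ is small. They persist because the changes in $\xi$ are summable and (14) controls $q$ off $\Gamma$. At the end, $\|q\|\le s_*n_k^{-8}$ everywhere, so we can perform the bulk step.

The crossing changed $\xi$ by a term with $[\,\cdot\,]\le Cs_*$, supported within $C\sqrt{n_k}$ columns of each bridge. Averaging reduces this to $Cs_*n_k^{-1/4}$. By (15), the bounds (14) hold at every level.

Finally, choose $j$ with $100b^j\le|S|<100b^{j+1}$, and $k$ with $\ell_k\le b^j<\ell_{k+1}$. Then $S$ has no bridge of level $\ge k$. Run the sequence of squares inward from the left end at time $t$, up to side $b^j$. Do the same from the right end at time $t+u$, using the time index $\lfloor t/b^l\rfloor+\lfloor u/b^l\rfloor$ at side $b^l$. The two sequences use disjoint noises, so Lemma 4 again applies. Join the last two squares by (12) in $\mathcal F_k$.

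For some $t\in[0,b^j)$, the total error then has $|\mathbb Ee^{i\psi}|\ge e^{-\epsilon(j+2)}\ge|S|^{-\epsilon}$. Apply (10) and translate by $-t$. ∎

It remains to show that bridges can be found. The next lemma is a rigorous, non-optimal form of the Kane–Fisher healing of a weak link. Put $\Lambda(I)=|I|/\mathcal G(I)$.

**Lemma 6.** *Let $\tilde I$ be $I$ together with two adjacent resolved intervals, its flanks, with lengths in $[\lambda,2\lambda]$. Then $\Lambda(\tilde I)\le C\lambda^{2\epsilon}\max(\lambda,\Lambda(I))$.*

*Proof.* For $|I|\ge\lambda$, this follows from Lemma 5 and supermultiplicativity. Otherwise, connect the flanks by

$$N=\big\lceil\min\big(\lambda/(11|I|),\,1/\mathcal G(I)\big)\big\rceil$$

disjoint contacts at times in $[0,\lambda]$.

Every ferromagnetic network obeys $\widehat W(n)\le n^2\widehat W(1)$ for $n\ge1$. To see this, write $\widehat W(n)=2\langle\sin n\theta_z\sin n\theta_{z'}\rangle$ and condition on all the cosines. The signs of the sines then form an Ising ferromagnet, and $\sin n\theta/\sin\theta$ is a function of $\cos\theta$ bounded by $n$.

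Put an XY bond of unit strength in series with each contact, which lowers correlations. Its Fourier coefficients decay factorially. The new weights therefore obey $\sup W\le1+C\mathcal G(I)$ and $\widehat W(1)\ge c\,\mathcal G(I)$. Relative to the decoupled flanks, the partition function is at most $(1+C\mathcal G(I))^N\le C$.

In the numerator, all terms of the Fourier expansion of the contacts are nonnegative. Keep those in which one contact carries unit charge and the others carry none. Lemma 5 gives $\mathcal G(\tilde I)\ge cN\mathcal G(I)\lambda^{-2\epsilon}$, which is the claim. ∎

We now return to the random couplings. Let $g'=1/(1-\zeta/2)$, so that $1<g'<g$. Let $\Xi_x=(J_0/J_x)e^{3T/m_x}$, using the lowered couplings.

**Lemma 7.** *There is $p_1(\zeta)>0$ such that (7) fails whenever $\mathbb E[\Xi_x^{g'};\,x\text{ is a defect}]\le p_1$.*

*Proof.* Put $\lambda_k=\ell_{k-1}/10$ and $D_k=100\ell_{k+2}$. Consider the defects in a long interval $[1,L]$, and treat outside sites as non-defects. At stage $k_0$, group the defects whose successive distances are at most $D_{k_0-1}$. Each group spans a *cluster*, the interval reaching one site beyond its extreme defects. Give it the label $\Omega=\prod_x(B\,\Xi_x)$, with the product over its defects. By (9), we can choose $B=B(\zeta)$ so that

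$$\Omega\ge\max(\Lambda,\lambda_{k-1})\tag{16}$$

at $k=k_0$. We will preserve (16) at every stage.

At stage $k$, group the clusters into maximal runs with successive distances at most $D_k$. Flanks added at this stage have $\lambda=\lambda_k$.

* A lone cluster with $\Omega\le\lambda_k$ receives flanks and leaves the list of clusters. By Lemma 6, it becomes a bridge of level $k$.
* A lone cluster with $\Omega>\lambda_k$ passes unchanged to the next stage.
* In a run of $N\ge2$ clusters, each receives flanks, and their hull becomes one cluster.

In the last case the label is

$$\Omega=D_k\prod_{l=1}^N\big(D_k^{4\epsilon}\,\Omega_l/\lambda_{k-1}\big).\tag{17}$$

We must check that the flanks and the gaps between them can be made resolved. Call a site *clear* if it is at least $\ell_{j+2}$ from every level-$j$ bridge formed so far, for all $j$. We choose each outer flank endpoint to be clear, as follows.

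If $10\ell_{j+2}>\lambda_k$, the condition at level $j$ is automatic. Indeed, every candidate is within $3\lambda_k$ of a defect that lies at least $99\ell_{j+2}$ from all level-$j$ bridges. For smaller $j$, note that level-$j$ bridges are at least $99\ell_{j+2}$ apart. Any interval of length $10\ell_{j+2}$ therefore contains one of length $\ell_{j+2}\ge10\ell_{j+1}$ that is far enough from them. Descending in $j$ gives a clear site.

The endpoints of surviving clusters stay clear, because only isolated clusters become bridges. Consequently, any interval of length at least 100 that has clear ends and overlaps no current cluster is resolved by the maximal bridges inside it. This covers the flanks and the gaps.

The flanked clusters of a run have $|\tilde I_l|\ge2\lambda_k$, so their hull has length at most $D_k\prod_l(|\tilde I_l|/\lambda_k)$. Each gap has $\mathcal G\ge D_k^{-\epsilon}$. Supermultiplicativity and Lemma 6 now show that the label (17) obeys (16) at stage $k+1$.

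To count clusters, define *patterns*. A pattern of order $k_0$ is a finite set of sites with successive distances at most $D_{k_0-1}$. A pattern of order $k+1$ is a left-to-right sequence of one or more patterns of order $k$, with gaps at most $2D_k$. Label patterns by the rules above, with label zero unless all their sites are defects. Every stage-$k$ cluster carries the label of a pattern of order $k$.

Let $\mathcal Z_k=\sum\mathbb E\,\Omega^{g'}$, summed over patterns of order $k$ with a given leftmost site. For small $p_1$ we have $\mathcal Z_{k_0}\le1$. Disjoint patterns are independent, and $\lambda_{k-1}\ge D_k^{1-180\epsilon}$. Thus, as long as $\mathcal Z_k\le2$,

$$\mathcal Z_{k+1}\le\mathcal Z_k+D_k^{g'}\sum_{N\ge2}(2D_k)^{N-1}\Big(\mathcal Z_kD_k^{-g'(1-184\epsilon)}\Big)^N\le\mathcal Z_k+4\mathcal Z_k^2D_k^{-\zeta/10}.$$

For large $k_0$, it follows that $\mathcal Z_k\le2$ for all $k$.

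Take $L=\ell_{k+2}$. By (16), the probability that any cluster survives to stage $k$ is at most $2L\lambda_{k-1}^{-g'}$, which tends to zero. If none survives, choose clear sites $x$ and $y$ in the first and last quarters of the chain. Then $[x,y]$ is resolved, so Lemma 5 and (5) give $X_L(x,y)\ge L^{-2\epsilon}$. This contradicts (8). ∎

The theorem now follows. Lemma 1 gives (a) and the lower bound in (3). Comparing the two estimates of $X_L(1,1)$ in Lemmas 1 and 2 gives $K_0\ge1/\zeta$. Lemma 2 then gives the upper bound in (3).

To see that $\kappa_c<\infty$, note that

$$\mathbb E[(J_0/J)^{g'};\,J<J_0]=pJ_0^g\,g/(g-g').$$

Choose $J_0$ to make this much smaller than $p_1$, which fixes $T$ and $m_0$. We always have $e^{3T/m_x}\le e^{6T}$, and $\Pr(m_x<m_0)\to0$ as $\kappa\to\infty$. So Lemma 7 applies at large $\kappa$.

For (c), take $J_0=1$ and $\kappa=2\sigma^{-4}$. No mass is then below $m_0$, and Lemma 7 applies for small $p$. Hence $\kappa_c\le C/\zeta^2$. Since $\bar R\ge1$, we get $K_0\le C/\zeta$ at $\kappa_c$. This completes the proof.

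The theorem establishes strong-disorder criticality in the model (2). For $\zeta<1/4$, the critical exponent lies strictly below the KT value $1/4$. Since it is positive and tends to zero with $\zeta$, no other universal value can replace it.

The theorem also contradicts the SDRG at small $y_i$, the regime in which (1) was derived. The right side of (1) exceeds our upper bound $\zeta$ for all $y_i<1/(2\pi^2)$. The SDRG critical line is misplaced as well. It lies at $1/(2\kappa)=y_i-\ln(1+y_i)$ [2,3], which is at least $y_i^2/[2(1+y_i)]$. On that line $\bar m\le\zeta^{-2}$ and $\bar R=1/\zeta$, so $K_0\zeta\le\pi\sqrt\zeta$. By (b), the line lies strictly inside the insulator for $y_i<1/(\pi^2-1)\approx0.11$. This includes the value $y_i=0.1$ used in the numerical checks of Ref. [3].

The scratched-XY prediction $\eta_c=\zeta/2$ is consistent with (4), which proves its linear order in $\zeta$ for dilute weak links. In a Luttinger liquid the end-site response grows as $L^{1-1/K}$. The last claim of Lemma 1 is therefore a form of the stability condition $K\ge1/\zeta$ of Ref. [4], with the predicted constant and with no hydrodynamic assumption.

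Several questions remain open. We have not proved that $\ln\chi_L/\ln L$ converges, nor obtained the coefficient $1/2$. For undiluted weak links, our lower bound on $\eta_c$ is positive but is not shown to be linear in $\zeta$. Our bounds are asymptotic, so they do not exclude SDRG behavior at the sizes reached in simulations. Finally, the proof relies on particle-hole symmetry, which makes the path integral ferromagnetic, and it does not cover a random chemical potential.

---

[1] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[2] E. Altman, Y. Kafri, A. Polkovnikov, and G. Refael, Phys. Rev. Lett. **93**, 150402 (2004); Phys. Rev. B **81**, 174528 (2010).

[3] S. Iyer, D. Pekker, and G. Refael, arXiv:1307.7719.

[4] L. Pollet, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **89**, 054204 (2014); Z. Yao, L. Pollet, N. Prokof'ev, and B. Svistunov, New J. Phys. **18**, 045018 (2016).

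[5] C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. **68**, 1220 (1992).

[6] T. Pfeffer, Z. Yao, and L. Pollet, arXiv:1807.09184.

[7] F. Hrahsheh and T. Vojta, Phys. Rev. Lett. **109**, 265303 (2012); S. Pielawa and E. Altman, Phys. Rev. B **88**, 224201 (2013).

[8] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[9] OpenAI, "The critical correlation exponent of the planar XY model," preprint, github.com/openai/math (2026).

[10] P. Dario and C. Garban, arXiv:2311.16546; P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.

[11] A. Klein and J. F. Perez, Commun. Math. Phys. **147**, 241 (1992).

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[13] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

[14] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

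[15] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978). A proof also appears in the appendix of Ref. [16].

[16] C. Garban and T. Spencer, arXiv:2109.01617.

[17] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[18] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986); C. Hoffman, Commun. Math. Phys. **254**, 1 (2005).
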